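\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{flat}{8pt}{8pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{flat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\par\noindent{\bf Proof:} }
\newcommand{\pfstep}{\par\noindent{\bf Proof. Step 1:} }
\newcommand{\step}[1]{\par\smallskip{\bf Step #1:} }
\newcommand{\done}{\ \rule{5pt}{5pt}\par\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Teich}{\operatorname{\sf Teich}}
\newcommand{\Perspace}{\operatorname{{\mathbb P}\sf er}}
\newcommand{\Kah}{\operatorname{Kah}}
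\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\begin{center}
{\LARGE\bf Ergodic complex structures\\[2mm] without Ratner's theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A complex structure is ergodic when its mapping class group orbit is dense in a component of the Teichm\"uller space. Verbitsky determined the ergodic structures on hyperk\"ahler manifolds and complex tori by means of Ratner's orbit closure theorem. We prove his criterion, in its corrected form, without that theorem and without any classification of invariant measures. The dynamical results we quote are Moore's ergodicity theorem and the non-divergence of unipotent flows. For tori of dimension at least 3, Moore's theorem suffices.
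\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Ergodic complex structures}

By a {\bf hyperk\"ahler manifold} we mean a compact, simply connected K\"ahler manifold whose holomorphic 2-forms are the multiples of one symplectic form. Let $M$ be such a manifold or a compact complex torus. We write $\Teich$ for a connected component of the space of complex structures of the same type on $M$, taken up to isotopy. The mapping classes which preserve this component act on it. For a torus, $\Teich$ consists of the linear complex structures on $\R^{2n}$ with a given orientation, and the action is conjugation by $SL(2n,\Z)$.

\begin{definition}
A point $I\in\Teich$ is {\bf ergodic} if its orbit is dense in $\Teich$. When $H^{2,0}(M,I)$ is spanned by a single class $\sigma$, the {\bf period} of $I$ is the oriented plane $P_I=\langle\Re\sigma,\Im\sigma\rangle\subset H^2(M,\R)$.
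\end{definition}

Our purpose is to give a simpler proof of the following theorem of Verbitsky (\cite{V2}, corrected in \cite{V3}).

\begin{theorem}\label{main}\leavevmode
\begin{description}
\item[(i)] Let $M$ be a hyperk\"ahler manifold with $b_2\geq5$, or a torus of dimension 2. Then $I$ is ergodic if and only if $P_I$ contains no non-zero rational vector.
\item[(ii)] A torus of dimension $n\geq3$ is ergodic if and only if its Picard rank is less than $n^2$.
\end{description}
\end{theorem}
\pf See Subsection \ref{teich} for hyperk\"ahler manifolds and Section \ref{tori} for tori.\done

\begin{remark}
In \cite{V2} the criterion is non-maximality of the Picard rank in all cases. In case (i) this would say that only rational planes are exceptional, which is false: one rational vector already prevents ergodicity (Claim \ref{converse}). The erratum \cite{V3} makes this correction for hyperk\"ahler manifolds. It is also needed for 2-dimensional tori. If $E=\C/(\Z+it\Z)$ with $t>0$ and $t^2\notin\Q$, the period of $E\times E$ contains exactly one rational line.
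\end{remark}

\begin{remark}
The bound $b_2\geq5$ is that of \cite{V3}, whereas \cite{V2} allows $b_2=4$. We claim no criterion in that case, since the corresponding assertion about planes fails in signature $(3,1)$. Indeed, take an integral isometry with a Salem eigenvalue of degree 4. Its invariant positive plane has no non-zero rational vector. Yet this plane corresponds to a closed geodesic of a hyperbolic 3-orbifold, so its orbit is discrete.
\end{remark}

The application given in \cite{V2} is recovered in its original range.

\begin{theorem}\label{kob}
A hyperk\"ahler manifold with $b_2\geq4$ is not Kobayashi hyperbolic.
\end{theorem}
\pf See Section \ref{kobsec}.\done

A much more general statement, that every compact hyperbolic K\"ahler manifold has ample canonical bundle, is the subject of the recent preprint \cite{O}. We do not use it.

\subsection{Orbit closures and unipotent flows}

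All proofs of Theorem \ref{main} that we know rest on Ratner's theorem \cite{R}, and thus on her classification of invariant measures. In \cite{V3} it is applied twice. The first application, combined with a list of intermediate Lie algebras, describes the orbits of periods. The second deals with the non-separated points of $\Teich$. The later accounts \cite[Proposition 3.11]{BL} and \cite[Section 5]{SSV} also rely on it.

We never need to know that an orbit closure is homogeneous. The proof of (i) has three parts.
\begin{enumerate}
\item The closure of the orbit of an irrational vector, or pair of vectors, contains a straight line (Proposition \ref{line}).
\item Every path of unit vectors contains a vector with dense orbit, by Moore's theorem and the intermediate value theorem (Corollary \ref{path}). This settles the case of one vector.
\item For a pair, the first two facts produce planes almost orthogonal to a rational isotropic vector $f$. Integral transvections along $f$ then give all positive planes in $f^\perp$ (Theorem \ref{planes}).
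\end{enumerate}
The non-separated points require only one more passage to a limit. The proof of (ii) is a direct degeneration of the period matrix.

Several of the ideas are borrowed. Part 1 uses minimal sets and polynomial divergence, the method of Margulis's proof of the Oppenheim conjecture (\cite{Mar,DM1}). Minimality relative to a compact set is used as in \cite{MMO}; that paper and \cite{LO} give topological proofs of other orbit closure theorems. Lemma \ref{return} is an avoidance statement of the kind proved in \cite{DM2}, obtained here from non-divergence alone. Lemma \ref{good} is a form of Hopf's argument, and Lemma \ref{frames} is a dual form of a theorem of Dani and Raghavan \cite{DR}. The idea of placing horocycles in the K\"ahler cone comes from \cite[Section 3]{V3}, where Amerik is credited with many ideas of the proof. What we add is the way these tools are combined, mainly in parts 2 and 3, and the argument for tori.

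\section{Hyperk\"ahler manifolds}\label{hk}

Let $M$ be hyperk\"ahler. The Bogomolov--Beauville--Fujiki form on $H^2(M,\R)$ is integral, of signature $(3,b_2-3)$. Let $\Perspace$ be the manifold of oriented positive planes. Then $P_I\in\Perspace$, and $P_I^\perp$ is the space of real $(1,1)$-classes. Its vectors of positive square form two convex cones. The one containing the K\"ahler cone $\Kah(I)$ is the {\bf positive cone}.

We use the same geometric foundations as \cite{V2}.

\begin{theorem}\label{geometry}\leavevmode
\begin{description}
\item[(i)] (\cite{Bea,KS}) The map $I\mapsto P_I$ is a local homeomorphism from $\Teich$ to $\Perspace$, with charts given by Kuranishi families. Among the pairs $(I,\omega)$ with $\omega\perp P_I$, those with $\omega\in\Kah(I)$ form an open set.
\item[(ii)] (\cite{V1}) The mapping classes preserving $\Teich$ induce a subgroup of finite index in $O(H^2(M,\Z))$.
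\item[(iii)] (\cite{V1}, \cite[Proposition 5.14]{Ma}) Two points of $\Teich$ with the same period and a common K\"ahler class coincide.
\item[(iv)] (\cite{H,Bou}) A class in the positive cone is K\"ahler if and only if it is positive on every rational curve. Thus $\Kah(I)$ is cut out of the positive cone by inequalities $(\omega,c)>0$ with $c\in P_I^\perp$ rational.
\end{description}
\end{theorem}

The manifold of pairs $(P,\omega)$, where $P\in\Perspace$ and $\omega\perp P$ has positive square, has two components. They are distinguished by the orientation of $P\oplus\R\omega$. By (i), the pairs $(P_I,\omega)$ with $\omega\in\Kah(I)$ all lie in one component. We call it $\mathcal P$, and write $\Pos(P)$ for its fibre over $P$.

\section{Ergodicity and non-divergence}

In this section and the next, $V$ is a real vector space with a non-degenerate symmetric form of signature $(r,k)$, where $r\geq2$ and $k\geq1$. We put $q(x)=(x,x)$, and a {\bf unit vector} is one with $q(x)=1$. We fix a lattice $\Lambda\subset V$ on which the form is rational. Let $G=SO^+(V)$ be the identity component of $O(V)$, and let $\Gamma$ have finite index in the stabilizer of $\Lambda$ in $G$. Lengths $|x|$ refer to a Euclidean norm in which $\Lambda$ has covolume 1.

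For $y=g\Gamma\in G/\Gamma$ put $\Lambda_y=g\Lambda$. Recall that $\Gamma$ is a lattice in $G$ (Borel and Harish-Chandra), and that the points $y$ for which $\Lambda_y$ has no non-zero vector shorter than a given $\delta>0$ form a compact set (Mahler). See \cite{Mor} for both facts.

\subsection{Moore's theorem and paths}

\begin{theorem}[\cite{Mo}]\label{moore}
Let $\Gamma$ be a lattice in a connected semisimple Lie group $G$ with finite centre. Suppose that the powers of $h\in G$ are unbounded in every simple factor. Then $h$ acts ergodically on $G/\Gamma$. In particular, for almost all $g\in G$ the sequence $h^jg\Gamma$, $j\geq0$, accumulates at every point of $G/\Gamma$.
\end{theorem}

\begin{lemma}\label{good}\leavevmode
\begin{description}
\item[(i)] For almost every isotropic line $\R e\subset V$, each unit vector orthogonal to $e$ has a dense $\Gamma$-orbit in the quadric $\{q=1\}$.
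\item[(ii)] Let $0<m<n$. For almost every $2m$-dimensional subspace $E\subset\R^{2n}$, each linear complex structure preserving $E$ is ergodic.
\end{description}
\end{lemma}
\pf In (i), fix two non-orthogonal isotropic lines $E_0,E_0'$. Let $h$ act on them by $1/2$ and $2$, and trivially on their orthogonal complement. In (ii), take $G=SL(2n,\R)$ and $\Gamma=SL(2n,\Z)$. Fix a splitting $E_0\oplus E_0'$ with $\dim E_0=2m$, and let $h\in G$ act by $1/2$ on $E_0$ and by a positive scalar on $E_0'$. Theorem \ref{moore} applies in both cases. (In signature $(2,2)$, $h$ is hyperbolic in both simple factors.)

If $b\in G$ preserves $E_0$, then $h^jbh^{-j}$ converges in $G$. Hence the conclusion of Theorem \ref{moore} for $g$ depends only on the subspace $g^{-1}E_0$. So for almost every $E$ (with $E=\R e$ in (i)), the set $\Gamma g^{-1}\langle h\rangle$ is dense in $G$ for \emph{every} $g$ with $gE=E_0$.

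Let $z$ be a vector or a complex structure as in the statement. In (i), choose an isotropic line $E'\subset z^\perp$ not orthogonal to $E$. In (ii), choose a $z$-invariant complement $E'$ of $E$. Take $g\in G$ sending $(E,E')$ to $(E_0,E_0')$. Then $h$ fixes $gz$, so $\Gamma z=\Gamma g^{-1}\langle h\rangle gz$ is dense in $Gz$.\done

\begin{corollary}\label{path}
Every non-constant continuous path of unit vectors passes through a vector whose $\Gamma$-orbit is dense in $\{q=1\}$.
\end{corollary}
\pf Take non-proportional vectors $p,p'$ on the path. The space $p^\perp$ is indefinite, hence spanned by isotropic vectors. So there is an isotropic $e$ with $(p,e)=0\neq(p',e)$. The function $(p,\cdot)$ takes both signs on the isotropic cone near $e$. Therefore $(p,e')(p',e')<0$ for a non-empty open set of isotropic lines $\R e'$. Choose one of them satisfying Lemma \ref{good} (i). The path crosses its orthogonal hyperplane.\done

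\subsection{Recurrence to generic points}\label{generic}

The second result we quote is due to Margulis and Dani (\cite{D}). In the form below it is \cite[Theorem 5.2]{KM} for polynomial maps, which satisfy the hypothesis there by \cite[Proposition 3.2]{KM}.

\begin{theorem}\label{nondiv}
For each $\epsilon>0$ there is $\delta>0$ with the following property. For every lattice $L\subset V$, every unipotent one-parameter subgroup $u_t$ of $SL(V)$ and every $T>0$, one of the following holds.
\begin{description}
\item[(a)] For some non-zero subgroup $L'\subset L$, the covolume of $u_tL'$ in its span is less than 1 for all $t\in[0,T]$.
\item[(b)] The set of $t\in[0,T]$ for which $u_tL$ has a non-zero vector shorter than $\delta$ has measure at most $\epsilon T$.
\end{description}
\end{theorem}

Fix isotropic vectors $e,e^*$ with $(e,e^*)=1$, and put $V_0=\langle e,e^*\rangle^\perp$. The {\bf transvections along $e$} are the elements
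\begin{equation}\label{transv}
u_a(x)=x+(x,e)\,a-\Big((x,a)+\tfrac12q(a)(x,e)\Big)e,\qquad a\in V_0,
\end{equation}
of $G$. They fix $e$ and satisfy $u_au_b=u_{a+b}$.

\begin{definition}
A point $y\in G/\Gamma$ is {\bf generic} if $\Lambda_y\cap e^\perp=0$. Equivalently, $e$ lies in no proper $\Lambda_y$-rational subspace.
\end{definition}

The stabilizer of $\R e$ preserves the set of generic points.

\begin{claim}\label{irred}
If $y$ is generic and $q(a)\neq0$, then $0$ and $V$ are the only $\Lambda_y$-rational subspaces invariant under all $u_{ta}$, $t\in\R$.
\end{claim}
\pf Suppose that such a subspace contains a non-zero $x\in\Lambda_y$. It then contains the coefficient of $t^2$ in $u_{ta}x$, which is a non-zero multiple of $e$.\done

\begin{lemma}\label{return}
For each $\epsilon\in(0,1)$ there is a compact set $K_\epsilon$ of generic points with the following property. Let $y$ be generic, $q(a)\neq0$ and $T_n\to\infty$. Then for suitable $t_n\in[(1-\epsilon)T_n,T_n]$, a subsequence of $u_{t_na}y$ converges to a point of $K_\epsilon$.
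\end{lemma}
\pf For $j\geq1$, let $\delta_j$ correspond to $\epsilon/2^{j+1}$ in Theorem \ref{nondiv}. Choose $d_j\in SL(V)$ acting on the hyperplane $e^\perp$ as the scalar $\delta_j/j$. The sets
\[
C_j=\{y\ :\ |d_jx|\geq\delta_j\text{ for all non-zero }x\in\Lambda_y\}
\]
are compact. For $y\in C_j$, the non-zero vectors of $\Lambda_y\cap e^\perp$ have length at least $j$. Hence $K_\epsilon:=\bigcap_jC_j$ consists of generic points.

Given a generic $y$, apply Theorem \ref{nondiv} to the lattice $d_j\Lambda_y$ and the group $d_ju_{ta}d_j^{-1}$. This lattice has only finitely many non-zero subgroups of covolume less than 1, and none has full rank. By Claim \ref{irred} their spans are not invariant, so their squared covolumes are non-constant polynomials in $t$. Thus (a) fails for large $T$. By (b), for each $m$ and all large $n$ there is $t\in[(1-\epsilon)T_n,T_n]$ with $u_{ta}y\in C_1\cap\dots\cap C_m$. A diagonal choice gives the result.\done

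For a closed $\Gamma$-invariant subset $Z$ of a manifold with a $G$-action, and $y=g\Gamma$, we put $Z_y=gZ$. Then $Z_{gy}=gZ_y$ for all $g\in G$, and the set $\{(y,z):z\in Z_y\}$ is closed.

\begin{corollary}\label{limit}
Let $q(a)\neq0$, let the points $y_j$ be generic, and let the sets $B_j\subset Z_{y_j}$ be invariant under all $u_{ta}$. Then there is a generic $y$ such that $Z_y$ contains the limit of every convergent sequence $z_j\in B_j$.
\end{corollary}
\pf The closure of $\{u_{ta}y_j\}$ contains a point $y_j'\in K_{1/2}$, and $B_j\subset Z_{y_j'}$. Let $y$ be an accumulation point of the sequence $y_j'$.\done

\begin{remark}\label{choice}
Suppose that $F\subset V$ is a positive subspace with no non-zero rational vector, and that $F^\perp$ is indefinite of dimension at least 3. Each non-zero rational vector defines a non-zero linear form on $F^\perp$, which vanishes on a null subset of its isotropic cone. So for almost every isotropic $e\in F^\perp$ the base point of $G/\Gamma$ is generic. In this situation we always choose $e^*\in F^\perp$, so that $F\subset V_0$.
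\end{remark}

\section{Orbit closures and ergodic complex structures}

\subsection{Lines in orbit closures}

For $p=(p_1,\dots,p_d)\in V^d$ and $c\in\R^d$, we denote by $p+ce$ the tuple with components $p_i+c_ie$.

\begin{proposition}\label{line}
Let $d\in\{1,2\}$, and let $p\in V^d$ be an orthonormal basis of a subspace $F$ as in Remark \ref{choice}. Then $Z=\overline{\Gamma p}\subset V^d$ contains a line $\{p'+tce':t\in\R\}$ with $c\neq0$. Here $e'$ is isotropic, is orthogonal to the components of $p'$, and is orthogonal to no non-zero rational vector.
\end{proposition}

\pfstep \emph{A minimal set.} Choose $e$ as in Remark \ref{choice}, and let $U=\{u_a:a\in V_0\cap F^\perp\}$. This group is generated by the subgroups $\{u_{ta}\}$, where $a$ runs through an orthogonal basis of the non-zero, non-degenerate space $V_0\cap F^\perp$. By \eqref{transv}, the space of $U$-fixed vectors is $F+\R e$.

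The set $\{y:p\in Z_y\}$ is closed and $U$-invariant. It contains the generic base point, so it meets $K_{1/2}$. By compactness and Zorn's lemma, it has a subset $Y$ which is minimal among closed $U$-invariant sets meeting $K_{1/2}$. By Lemma \ref{return}, every generic point of $Y$ has a dense $U$-orbit in $Y$. Consequently, for a $U$-fixed tuple $z$,
\begin{equation}\label{spread}
z\in Z_{y'}\text{ for one generic }y'\in Y\quad\Longrightarrow\quad z\in Z_y\text{ for all }y\in Y.
\end{equation}

\step2 \emph{For some generic $y\in Y$, the tuple $p$ is a limit of points of $Z_y$ which are not fixed by $U$.}

For $z\in Z_y$, consider the span of the components of all points of $Z_y$ in a neighbourhood of $z$. It stabilizes as the neighbourhood shrinks, to a subspace $S(y,z)\subset V$. We have $S(gy,gz)=gS(y,z)$, and $S(y,z')\subset S(y,z)$ for $z'\in Z_y$ close to $z$.

If the assertion is false, then $S(y,p)$ equals $F$ or $F+\R e$ for each generic $y\in Y$. Choose such a $y$ with $S=S(y,p)$ of largest dimension. Write $u_t=u_{ta}$ for one of the basis vectors $a$. Lemma \ref{return} gives a generic $y'\in Y$, times $t_n\to\infty$ and elements $g_n\to1$ with $g_nu_{t_n}y=y'$. For large $n$,
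\[
g_nS=S(y',g_np)\subset S(y',p),
\]
and equality holds by the choice of $y$. After discarding initial terms, the elements
\[
\gamma_n=u_{-t_1}g_1^{-1}g_n\,u_{t_n}
\]
preserve $\Lambda_y$ and $S$, and are close to the identity on $S$. They have the following property.
\begin{itemize}
\item[$(*)$] If $\xi$ is a tensor over $V$ and $\gamma_n\xi=\pm\xi$ for all $n$, then $u_t\xi=\xi$ for all $t$.
\end{itemize}
Indeed, $u_t\xi$ is a polynomial in $t$ which is bounded along the sequence $t_n$.

Let $\Delta$ be the group generated by the $\gamma_n$. If $S=F$, it acts on $F$ through $SO(d)$, which is abelian. If $S=F+\R e$, it acts by scalars on the radical $\R e$ of $S$. In either case the fixed space $R$ of the commutator subgroup $[\Delta,\Delta]$ is non-zero. It is $\Lambda_y$-rational and $\Delta$-invariant. Applying $(*)$ to the exterior product of a basis of $R\cap\Lambda_y$, we see that $R$ is $u_t$-invariant. Claim \ref{irred} gives $R=V$, so $\Delta$ is abelian.

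Now apply $(*)$ to $\gamma_m\in\operatorname{End}V$. It follows that $\gamma_m$ commutes with $u_t$, hence with its quadratic term, a non-zero multiple of $x\mapsto(x,e)e$. Thus $\gamma_me=\pm e$. The corresponding eigenspace is $\Lambda_y$-rational and contains $e$, so $\gamma_m=\pm1$. This is impossible, because the sequence $\gamma_m$ is unbounded.

\step3 \emph{A polynomial curve.} Take $y$ from Step 2 and tuples $p^n\in Z_y$, not fixed by $U$, with $p^n\to p$. After passing to a subsequence, there is a basis vector $a$ such that no $p^n$ is fixed by the group $\{u_{ta}\}$. By \eqref{transv},
\[
u_{ta}p^n_i=p^n_i+t(p_i^n,e)a+\phi_{n,i}(t)e,\qquad
\phi_{n,i}(t)=-t(p^n_i,a)-\tfrac12t^2q(a)(p^n_i,e).
\]
The polynomials $\phi_n:\R\to\R^d$ are non-zero, and their coefficients tend to 0. Choose $T_n$ with $\max_{[0,T_n]}|\phi_n|=1$; then $T_n\to\infty$. Along a subsequence, $\phi_n(T_ns)$ converges to a non-constant polynomial $\phi(s)$ of degree at most 2. The numbers $T_n^2(p^n_i,e)$ are bounded, so $T_n(p_i^n,e)\to0$. Therefore
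\[
u_{sT_na}\,p^n\longrightarrow p+\phi(s)e
\]
locally uniformly in $s$.

Fix $s>0$ and $\epsilon\in(0,1)$, and apply Lemma \ref{return} with the times $sT_n$. We obtain a generic $y'\in Y$ and $s'\in[(1-\epsilon)s,s]$ with $p+\phi(s')e\in Z_{y'}$. By \eqref{spread}, this tuple lies in $Z_y$. Letting $\epsilon\to0$, we get $p+\phi(s)e\in Z_y$ for all $s>0$.

\step4 \emph{A line.} For $j=1,2,\dots$ put $a_j=\sum_i\phi_i(j)p_i\in V_0$. The point $y_j=u_{a_j}y$ is generic, and $Z_{y_j}$ contains the $U$-fixed curve
\[
B_j=\{p+(\phi(s)-\phi(j))e\ :\ s>0\}.
\]
Let $m$ be the degree of $\phi$ and $c$ its leading coefficient. For any real $t$, the numbers $s_j=j+t/(mj^{m-1})$ satisfy $\phi(s_j)-\phi(j)\to tc$. By Corollary \ref{limit}, there is a generic point $g\Gamma$ such that $gZ$ contains $p+tce$ for all $t$. Take $p'=g^{-1}p$ and $e'=g^{-1}e$.\done

\begin{corollary}\label{vectors}
If $\dim V\geq4$, every unit vector which is not proportional to a rational vector has a dense $\Gamma$-orbit in $\{q=1\}$.
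\end{corollary}
\pf The closure of its orbit contains a line. By Corollary \ref{path}, it contains a dense orbit.\done

\subsection{Density in the period space}

In the rest of this section $V$ has signature $(3,k)$ with $k\geq2$, and $\Perspace$ is the manifold of its oriented positive planes.

\begin{theorem}\label{planes}
If $P\in\Perspace$ contains no non-zero rational vector, then $\Gamma P$ is dense in $\Perspace$.
\end{theorem}

\pf Let $Z\subset V^2$ be the set of oriented orthonormal bases of the planes in $\overline{\Gamma P}$. It is closed, and invariant under $\Gamma$ and under rotations of the basis.

By Meyer's theorem \cite[Chapter IV]{Se}, an indefinite rational form in at least five variables represents zero. So there are rational isotropic vectors $f,f^*$ with $(f,f^*)=1$. The rational space $V_f=\langle f,f^*\rangle^\perp$ has signature $(2,k-1)$. Write
\[
x=\alpha(x)f+\bar x+(x,f)f^*,\qquad \bar x\in V_f.
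\]
We use two subgroups of $\Gamma$, both fixing $f$. One is the arithmetic group $\Gamma_f=\Gamma\cap SO^+(V_f)$. The other consists of the transvections along $f$ with parameter $m$ in a suitable rational lattice $\Lambda_f\subset V_f$. Such a transvection replaces $\bar x$ by $\bar x+(x,f)m$.

Fix an orthonormal pair $b,b'\in V_f$.

\step1 \emph{For each $\epsilon>0$ there is $(x,x')\in Z$ with}
\[
(x,f)=0,\qquad |\bar x-b|<\epsilon,\qquad 0<(x',f)<2\epsilon.
\]
By Proposition \ref{line} and a rotation of the basis, $Z$ contains a line $(p_1,p_2+te)$, where $e^\perp$ contains $p_1,p_2,e$ and no non-zero rational vector. In particular, $p_1$ is not proportional to a rational vector. By Corollary \ref{vectors}, we may move the line by $\Gamma$ so that $\eta=(p_1,f)$ satisfies $0<|\eta|<\epsilon$. Since $(e,f)\neq0$, we can reparametrize the line so that $(e,f)=1$ and $(p_2,f)=0$.

Put $\rho=\sqrt{\eta^2+t^2}$. Rotating the basis $(p_1,p_2+te)$ gives the pair
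\[
x_t=\frac{t(p_1-\eta e)-\eta p_2}{\rho},\qquad
x_t'=\frac{\eta p_1+t(p_2+te)}{\rho}
\]
in $Z$, with $(x_t,f)=0$ and $(x'_t,f)=\rho$. The vectors $p_1-\eta e$ and $p_2$ are orthonormal and lie in $f^\perp$. Hence $\bar x_t$, $0\leq t\leq\epsilon$, is a non-constant path of unit vectors in $V_f$. By Corollary \ref{path}, some $\bar x_t$ has a dense $\Gamma_f$-orbit. Apply an element of $\Gamma_f$ which brings it close to $b$.

\step2 \emph{The set $Z$ contains $(b+\beta f,\,b'+\beta'f)$ for some $\beta,\beta'\in\R$.}

By Step 1 there are $(x_n,x_n')\in Z$ with $(x_n,f)=0$, $\bar x_n\to b$ and $0<\rho_n=(x'_n,f)\to0$. Choose unit vectors $b_n'\in V_f$ orthogonal to $\bar x_n$, with $b_n'\to b'$. A transvection leaves $\bar x_n$ unchanged, and can add any element of $\rho_n\Lambda_f$ to $\bar x_n'$. We may therefore assume that $\bar x_n'=b_n'+O(\rho_n)$. Orthonormality of $(x_n,x_n')$ gives
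\[
\rho_n\alpha(x_n)=-(\bar x_n,\bar x_n')=O(\rho_n),\qquad
2\rho_n\alpha(x'_n)=1-q(\bar x_n')=O(\rho_n).
\]
So $\alpha(x_n)$ and $\alpha(x_n')$ are bounded, and a subsequence of the pairs has a limit of the required form.

\step3 The transvection with parameter $m\in\Lambda_f$ subtracts $((b,m),(b',m))$ from $(\beta,\beta')$. If $\langle b,b'\rangle$ has no non-zero rational vector, these translations are dense in $\R^2$ by Kronecker's theorem, so all $(\beta,\beta')$ occur. Such pairs $b,b'$ are dense, since $\dim V_f\geq3$. Thus $\overline{\Gamma P}$ contains every oriented positive plane orthogonal to $f$.

This holds for every non-zero rational isotropic $f$. Rational isotropic lines are dense among all isotropic lines, as one sees by applying rational transvections to $f^*$. Every positive plane is orthogonal to some isotropic line, and an element of $G$ close to 1 moves that line to a rational one. Hence the planes we have obtained are dense.\done

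\begin{claim}\label{converse}
If $P$ contains a non-zero $v\in\Lambda$, its $O(\Lambda)$-orbit is nowhere dense.
\end{claim}
\pf Every plane in the orbit contains a lattice vector of square $q(v)$. The planes in a compact subset of $\Perspace$ contain altogether only finitely many such vectors. So the orbit lies in a locally finite union of closed submanifolds of positive codimension.\done

\begin{remark}
The other orbit closures in $\Perspace$ listed in \cite{V3} follow at once. The same finiteness shows that a rational plane has a closed discrete orbit. If $P$ contains exactly one rational line $\R v$, apply Corollary \ref{vectors} in $v^\perp$. It shows that $\overline{\Gamma P}$ consists of all planes containing a vector of $\Gamma v$.
\end{remark}

\subsection{Density in the Teichm\"uller space}\label{teich}

We now prove Theorem \ref{main} (i) for a hyperk\"ahler manifold. Necessity follows from Claim \ref{converse} and Theorem \ref{geometry} (i).

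Conversely, suppose that $P=P_I$ has no non-zero rational vector. Put $V=H^2(M,\R)$, and let $\Gamma$ consist of the elements of $G$ induced by mapping classes preserving $\Teich$. By Theorem \ref{geometry} (ii), the preceding results apply to $\Gamma$. Let $Z$ be the closure of $\Gamma\cdot(\{P\}\times\Kah(I))$ in the manifold $\mathcal P$ of Section \ref{hk}.

\step1 \emph{The K\"ahler cone contains a horoball.} Since $P^\perp$ is not rational, it contains a vector $l\neq0$ orthogonal to all its rational vectors. By Theorem \ref{geometry} (iv), the open cone $O=\Kah(I)+\R l$ satisfies $O\cap\Pos(P)=\Kah(I)$. The positive cone contains no affine line, so $O$ contains a non-zero point of its boundary. By Remark \ref{choice}, we can choose such a point $e$ for which the base point of $G/\Gamma$ is generic. Put
\[
B(c)=\{\omega\in\Pos(P)\ :\ (\omega,e)^2<c\,q(\omega)\}.
\]
Up to a positive factor, an element of $B(c)$ is $e+b+\mu e^*$, where $\mu>0$ and $b$ lies in the negative definite space $V_0\cap P^\perp$. The inequality $\mu^2<c(2\mu+q(b))$ implies $\mu<2c$ and $|q(b)|<4c$. For small $c>0$ we thus have $B(c)\subset O$, and so $B(c)\subset\Kah(I)$.

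\step2 \emph{We have $Z=\mathcal P$.} Let $h_j\in G$ divide $e$ by $j$, multiply $e^*$ by $j$, and fix $V_0$. The points $y_j=h_j\Gamma$ are generic, and $Z_{y_j}$ contains $\{P\}\times B(cj^2)$. These sets exhaust $\{P\}\times\Pos(P)$, and they are invariant under $u_a$ for $a\in V_0\cap P^\perp$. By Corollary \ref{limit}, $gZ$ contains $\{P\}\times\Pos(P)$ for some generic $g\Gamma$. In other words, $Z$ contains the whole fibre of $\mathcal P$ over $g^{-1}P$. This plane has no non-zero rational vector, because $P\subset e^\perp$. Its orbit is dense by Theorem \ref{planes}, so $Z=\mathcal P$.

\step3 Let $\mathcal U\subset\Teich$ be open and non-empty. The pairs $(P_J,\omega)$ with $J\in\mathcal U$ and $\omega\in\Kah(J)$ form an open subset of $\mathcal P$. By Step 2, some translate of $I$ has the same period as some $J\in\mathcal U$, and shares a K\"ahler class with it. By Theorem \ref{geometry} (iii), this translate is $J$.\done

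\section{Complex tori}\label{tori}

In dimension 2 there is nothing new to prove. The intersection form on $H^2$ has signature $(3,3)$. A constant complex 2-form $\sigma$ with $\sigma\wedge\sigma=0$ and $\sigma\wedge\bar\sigma>0$ is decomposable, and is holomorphic for exactly one linear complex structure. Hence $\Teich=\Perspace$. The isogeny $SL(4,\R)\to SO^+(3,3)$ maps $SL(4,\Z)$ onto an arithmetic subgroup, so Theorem \ref{planes} and Claim \ref{converse} complete the proof of Theorem \ref{main} (i).

\subsection{Extensions and lattice bases}

\begin{lemma}\label{extension}
Let $S$ be a subtorus of a complex torus $T$, with $0\neq S\neq T$. If every antiholomorphic homomorphism $S\to T/S$ is zero, then $T$ is ergodic.
\end{lemma}
\pf Let $J$ be the complex structure, $E\subset\R^{2n}$ the tangent space of $S$, and $N=\Hom_\R(\R^{2n}/E,E)$. Embed $N$ in $SL(2n,\R)$ by $\nu\mapsto1+\nu$. The integral maps form a lattice $N_\Z\subset SL(2n,\Z)$. The complex linear maps form a subspace $N_J$, which fixes $J$.

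The characters of $N/N_\Z$ are $\nu\mapsto\exp(2\pi i\operatorname{tr}\lambda\nu)$, where $\lambda:E\to\R^{2n}/E$ is integral. Such a character is trivial on $N_J$ exactly when $\lambda$ is antilinear, and then $\lambda=0$ by hypothesis. So $N_\Z+N_J$ is dense in $N$, and the orbit closure of $J$ contains $(1+\nu)J(1+\nu)^{-1}$ for every $\nu\in N$.

This complex structure preserves $(1+\nu)E'$, where $E'$ is a fixed $J$-invariant complement of $E$. The subspaces $(1+\nu)E'$ fill an open subset of the Grassmannian. By Lemma \ref{good} (ii), one of these complex structures is ergodic, and hence so is $J$.\done

\begin{lemma}\label{frames}
Let $m>s$, and let $\pi:\Z^m\to\R^s$ be a homomorphism with dense image. Then the images of the positively oriented bases of $\Z^m$ are dense in $(\R^s)^m$.
\end{lemma}
\pf We use induction on $s$, the case $s=0$ being trivial. Choose a primitive $x\in\Z^m$ with $\pi x$ non-zero and arbitrarily small. Apply the induction hypothesis to $\Z^m/\Z x\to\R^s/\R\pi x$, lift the resulting basis, and correct the lifts by multiples of $x$. This shows that the closure of our set contains every tuple $(0,w_2,\dots,w_m)$. Being $SL(m,\Z)$-invariant, it contains every tuple satisfying a non-trivial rational linear relation. These tuples are dense, because every tuple satisfies a non-trivial real relation.\done

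\subsection{Tori of dimension at least 3}

We prove Theorem \ref{main} (ii). Let $T=\C^n/L$ with $n\geq3$, and let $J$ be the matrix of its complex structure in a basis of $L$.

\step1 \emph{Maximal Picard rank.} The Picard rank is $n^2$ exactly when the space $H^{1,1}$ of real $(1,1)$-forms is rational. Let real endomorphisms of $\C^n$ act on 2-forms as derivations. Then $H^{1,1}$ is the kernel of $J$. Conversely, $\R J$ is the annihilator of $H^{1,1}$. Indeed, an endomorphism killing all forms $i\theta\wedge\bar\theta$, with $\theta$ complex linear, preserves all complex hyperplanes. It is then a complex scalar, and its real part must vanish.

So the Picard rank is maximal if and only if a non-zero multiple of $J$ is an integral matrix. In that case the orbit of $J$ is discrete, and $T$ is not ergodic.

Assume from now on that the Picard rank is not maximal. We claim that the real plane $\C x$ is not rational for some $x\in L$. Otherwise, each space $k_x=\{\lambda\in\C:\lambda x\in L\otimes\Q\}$, $x\neq0$, has dimension 2 over $\Q$. For $x,x'$ independent over $\C$, the splitting $\C x\oplus\C x'$ is rational, so $k_{x+x'}\subset k_x\cap k_{x'}$. It follows that all the $k_x$ coincide. Hence some matrix $\alpha+\beta J$ with $\beta\neq0$ is rational, and so is its trace-free part $\beta J$, a contradiction.

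\step2 \emph{A degeneration.} Take a primitive $x_1\in L$ with $\C x_1$ not rational. Write $\C^n=\C\times W$ with $x_1=(1,0)$, and let $\pi$ be the projection to $W$. The group $\pi(L)$ has rank $2n-1$, so the identity component $W_0$ of its closure is a non-zero real subspace. Choose a positive basis $x_1,\dots,x_{2n}$ of $L$ in which $x_1,\dots,x_r$ generate $L\cap\pi^{-1}W_0$. Their projections generate a dense subgroup of $W_0$. The remaining vectors project to a basis of a lattice in $W/W_0$. Hence $\dim W_0=r-2$.

Let $\mathcal A$ be the real affine space of tuples $w=(w_3,\dots,w_{2n})$ with $w_j\in\pi x_j+W_0$. Almost every $w\in\mathcal A$ is a real basis of $W$; fix such a $w$. Apply Lemma \ref{frames} to the group generated by $x_2,\dots,x_r$, and add suitable elements of this group to the $x_j$ with $j>r$. We obtain positive bases of $L$ of the form
\[
(1,0),\ (z_2^k,w_2^k),\ \dots,\ (z_{2n}^k,w_{2n}^k),\qquad
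w_2^k\to0,\quad w_j^k\to w_j\ \ (j\geq3).
\]
Each basis defines a point in the orbit of $J$. This point is unchanged by a shear $(z,v)\mapsto(z+\psi(v),v)$ with $\psi$ complex linear. Since $\Im\psi$ can be any real linear form, for large $k$ we can make $z^k_3,\dots,z^k_{2n}$ real. Subtracting integer multiples of the first vector, we also make all $\Re z_j^k$ bounded. These operations preserve the real determinant
\[
D=\Im z_2^k\cdot\det(w_3^k,\dots,w_{2n}^k),
\]
which is independent of $k$. So a subsequence converges to a basis
\[
(1,0),\ (\tau,0),\ (z_3,w_3),\ \dots,\ (z_{2n},w_{2n}),\qquad \Im\tau=D/\det w.
\]
This defines a torus $T_w$ in the orbit closure of $T$. It contains the elliptic curve $E_\tau=\C/(\Z+\tau\Z)$, with quotient $B_w=W/\sum_j\Z w_j$. It remains to find $w$ for which $T_w$ is ergodic.

\step3 \emph{The choice of $w$.} For $m\in\Z^{2n-2}$ put $w(m)=\sum_jm_jw_j$. For linearly independent $m,m'$, the condition that $w(m)$ and $w(m')$ be dependent over $\C$ is polynomial in $w$. Suppose first that none of these conditions holds identically on $\mathcal A$. Then for almost all $w$ the torus $B_w$ contains no elliptic curve, and Lemma \ref{extension} applies with $S=E_\tau$.

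Otherwise, fix a pair $m,m'$ for which the condition holds identically. As $w$ varies, $(w(m),w(m'))$ runs through a product $(b+W_0)\times(b'+W_0)$, and we may take $b\neq0$. Then $b'+W_0\subset\C b$. So the fixed complex line $\ell=\C b$ contains $W_0$, $w(m)$ and $w(m')$. It defines an elliptic curve $E'\subset B_w$, covered by $E_{\tau'}$ with $\tau'=w(m')/w(m)$. The quotient $C=B_w/E'$ has dimension $n-2>0$. It does not depend on $w$, since $W_0\subset\ell$.

If there is a non-zero antiholomorphic homomorphism $E_\zeta\to C$, then $\bar\zeta$ is a ratio of two vectors of the lattice of $C$. This leaves countably many possibilities for $\zeta$. Both $\tau'$ and $\Im\tau=D/\det w$ are non-constant rational functions of $w$; for the latter, rescale $w_3\in W_0$. So for almost all $w$, neither $E_\tau$ nor $E'$ has a non-zero antiholomorphic homomorphism to $C$. The same then holds for the preimage $S\subset T_w$ of $E'$, which is an extension of $E'$ by $E_\tau$. Since $T_w/S=C$, Lemma \ref{extension} applies.\done

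\section{Kobayashi non-hyperbolicity}\label{kobsec}

We prove Theorem \ref{kob} by a version of the compactness argument outlined in \cite[Subsection 1.4]{V2}. It needs only the density of almost all orbits.

Let $J\in\Teich$, and let $\Gamma$ be as in Subsection \ref{teich}. Since $b_2\geq4$, the element $h$ from the proof of Lemma \ref{good} (i) fixes a positive plane. By Theorem \ref{moore}, almost every plane has a dense $\Gamma$-orbit. Choose $I\in\Teich$ with such a period and with no non-zero rational $(1,1)$-class. The Kuranishi family of $(M,J)$ then contains complex structures $J_n\to J$ whose periods are distinct points of $\Gamma P_I$. By Theorem \ref{geometry} (iii) and (iv), there are biholomorphisms $f_n:(M,I)\to(M,J_n)$.

The automorphisms $f_n^*$ of $H^2(M,\Z)$ are distinct, hence unbounded. Therefore $\sup|df_n|$ is unbounded, for any fixed metric on $M$. Restricting the $f_n$ to coordinate discs, we get holomorphic discs in the fibres $(M,J_n)$ with unbounded derivative at the origin. They lie in a compact subset of the total space of the family. By Brody's lemma \cite{Br}, suitable reparametrizations of a subsequence converge to a non-constant holomorphic map from $\C$. Its image lies in $(M,J)$, so this manifold is not hyperbolic.\done

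\end{document}
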